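\documentclass[10pt]{amsart}
\usepackage{amssymb, latexsym, booktabs}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\ml}{Martin-L\"{o}f }
\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\restr}{\upharpoonright}

\begin{document}
\title[Restricted betting strategies and randomness]{Restricted betting strategies and the number of gamblers needed for randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
There is a left-c.e.\ betting strategy which succeeds on every real that is not
\ml random. Barmpalias and Liu conjectured that if a natural class of left-c.e.\
supermartingales defines \ml randomness, then one of its members does so on its own.
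We show that the conjecture is false. For each $k\geq 2$ there is a natural class in which
exactly $k$ strategies are needed, and there is one in which infinitely many are needed.
The simplest examples come from the fixed-outcome and parity restrictions, by tolerating an
arbitrarily small violation. The winning strategies keep their accounts in whole dollars,
in the manner of integer-valued martingales. We also prove that the conjecture holds for
monotone rules which look only a bounded number of rounds ahead.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that a casino asks each customer to name a colour at the door, and forbids him to
make any profit from a streak of that colour. A more lenient casino tolerates a profit of one
per cent on each such streak, however long it is. A lone customer has the same weakness in both
places, since he cannot get rich if his colour comes up forever.

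What happens if the customers come in pairs, and name different colours? In the strict casino
there are non-random sequences of outcomes which defeat both of them, and indeed all effective
customers at once. We will see that in the lenient casino two customers can arrange that one of
them gets rich on \emph{every} non-random sequence. This example refutes a conjecture about
the foundations of algorithmic randomness, which we now describe.

\subsection{Restricted strategies and randomness}
A \emph{supermartingale} is a function $M:2^{<\omega}\to[0,\infty)$ such that
\[
M(\sigma)\geq \frac{M(\sigma 0)+M(\sigma 1)}{2}
\]
for all $\sigma$, and it is a \emph{martingale} if equality always holds. It is \emph{left-c.e.}
if its values are uniformly computably approximable from below, and it \emph{succeeds} on a real
$X\in 2^\omega$ if it is unbounded on the prefixes of $X$. By the work of Schnorr \cite{Schnorr},
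$X$ is \ml random if and only if no left-c.e.\ supermartingale succeeds on it. In this paper
`random', without qualification, means \ml random. A collection of left-c.e.\ supermartingales
\emph{defines randomness} if on each non-random real at least one of them succeeds.
It is well known that a single left-c.e.\ supermartingale can do this.

There have been many attempts to share the work of this universal strategy among simpler ones.
Muchnik \cite{Muchnik} showed that the strategies which bet only on even rounds, together with
those which bet only on odd rounds, do not define randomness. Barmpalias, Fang and
Lewis-Pye \cite{BFL} obtained a similar result for effective mixtures of strategies which always
favour the same outcome. Barmpalias and Liu \cite{BL} extended this to all left-c.e.\
supermartingales whose favoured outcome is given by a partial computable function, answering
questions of Kastermans and Hitchcock. More recently Liu and Meng \cite{LM} showed that
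computable non-monotonic strategies do not characterize randomness either.
On the positive side, Petrovi\'c \cite{Petrovic} found a pair of computable strategies which
detects every non-random real. These play a different game, in which the gambler chooses the sets that
he bets on, so they are not supermartingales in the above sense.

\subsection{Why should one strategy suffice?}
The negative results follow a pattern: a restriction which handicaps one gambler also
handicaps any team of gamblers. This led Barmpalias and Liu \cite[\S 1.1]{BL} to the following conjecture.
\begin{equation}\label{eq:conj}
\parbox{10.5cm}{\emph{Every natural class of left-c.e.\ supermartingales which defines randomness
has a member which defines randomness on its own.}}
\end{equation}
Their examples of natural classes include the strategies with an effectively determined favoured outcome,
and the strategies which abstain on an arithmetic progression of rounds. Naturalness is made formal
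in \cite[\S 4]{BL} by closure conditions on the approximations of the strategies. The following
definition is our own wording of these conditions, and our statements about natural classes refer to it.
By an \emph{approximation} we mean a finite, pointwise nondecreasing sequence
$(M[0],\dots,M[t])$ of supermartingales. We write $M^\rho$ for the function $\sigma\mapsto M(\rho\sigma)$.

\begin{defi}[Natural classes]\label{de:natural}
A class $\M$ of approximations is natural if it is
\begin{enumerate}
\item[(i)] closed under multiplying all terms by the same positive constant;
\item[(ii)] closed under taking subsequences;
\item[(iii)] homogeneous: for each $\rho$, applying $M\mapsto M^\rho$ to all terms maps $\M$ onto $\M$;
\item[(iv)] effectively closed, i.e.\ a $\Pi^0_1$ class in the product topology.
\end{enumerate}
A strategy of $\M$ is a supermartingale which is the limit of a uniformly computable sequence
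$(M[t])$, all of whose finite initial segments are in $\M$.
\end{defi}
\noindent
If the strategies of $\M$ define randomness, we call the least cardinality of a set of them which
defines randomness the \emph{team size} of $\M$. So \eqref{eq:conj} says that the team size of a
natural class is always 1. Our counterexamples do not depend on fine points of
Definition \ref{de:natural}. They are given by linear inequalities on the individual terms
$M[t]$, just like the classes of \cite{BL} which abstain on a progression.

\subsection{Rigged casinos and whole dollars}\label{subse:casinos}
A \emph{casino} is a function $q:2^{<\omega}\to[0,1]$, where $q(\sigma)$ is the probability that
the outcome after $\sigma$ is 1. For each string $\rho$ it determines a probability measure $q_\rho$
on the set $[\rho]$ of reals extending $\rho$. The \emph{fair} casino is the constant $1/2$, and we
denote its measures by $\mu_\rho$. We write $\lambda$ for the empty string, and $[S]$ for the
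set of reals with a prefix in the set $S$.

\begin{defi}[Blindness]\label{de:blind}
Let $\eps\geq 0$. A supermartingale $M$ is $\eps$-blind to a casino $q$ if
\begin{equation}\label{eq:blind}
\sum_{\tau\in S} q_\rho([\tau])\, M(\tau)\leq (1+\eps)\, M(\rho)
\end{equation}
for every string $\rho$ and every finite prefix-free set $S$ of extensions of $\rho$.
It is $\eps$-blind to a family of casinos if it is $\eps$-blind to each of them.
\end{defi}
\noindent
Thus, wherever the gambler starts and however he decides to stop, he cannot expect
to gain more than a factor $1+\eps$ from the casino $q$.

Given families $\Q_j$, $j\in J$, of casinos, consider the class of all approximations with the following property.
\begin{equation}\label{eq:class}
\parbox{10.5cm}{There is at most one $j\in J$ such that some term of the approximation is not
$\eps$-blind to $\Q_j$.}
\end{equation}
We use the three instances in Table \ref{ta:classes}. In the second, $\Q_j$ contains one casino for each
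way of fixing in advance the outcomes of the rounds congruent to $j$ modulo $k$. These casinos toss a fair coin
in all other rounds. Rounds are numbered from 0.

\begin{table}[h]
\begin{tabular}{lll}
\toprule
Class & Indices $j$ & Casinos in $\Q_j$\\
\midrule
$\mathcal{S}_\eps$ & $0,1$ & the outcome is always $j$\\
$\mathcal{P}_{k,\eps}$ & $0,\dots,k-1$ & the rounds congruent to $j$ modulo $k$ are fixed in advance\\
$\mathcal{B}_\eps$ & $0,1,2,\dots$ & a coin which gives 1 with probability $p_j=1/2+2^{-j-2}$\\
\bottomrule
\end{tabular}
\vspace{0.2cm}
\caption{Classes based on streaks, progressions and biased coins.}
\label{ta:classes}
\end{table}

The class $\mathcal{S}_\eps$ is the lenient casino of our opening example: for some $j<2$, all terms satisfy
$M(\sigma j^n)\leq(1+\eps)M(\sigma)$ for all $\sigma$ and $n$. The class $\mathcal{P}_{2,0}$ is the
one that Muchnik studied.

The idea which makes these classes powerful has a parallel in integer-valued betting. This was introduced by
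Bienvenu, Stephan and Teutsch \cite{BST} and developed by Barmpalias, Downey and McInerney \cite{BDM}.
The arguments in \cite{BDM} measure every move in whole dollars. A gambler meets his requirements by winning
one dollar at a time, and a reserve which he has collected beforehand makes a bounded number of unit losses
harmless. For the same reason, an opponent with finite capital can only lose a bounded number of times.

We cannot use integer-valued strategies themselves. By the argument just mentioned, such a strategy is constant on some
cone inside any given cone, so it fails on all sufficiently generic reals. However our
accounting is similar. Our strategies hold a fixed reserve, an integer number of dollars that they have already won,
and at most two dollars in open bets. A casino to which they are to be blind can add at most four
dollars to their expected capital, and the reserve turns these four dollars into a factor $1+\eps$.

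\subsection{Our results, in context}
Our first result settles \eqref{eq:conj}.

\begin{thm}[Two strategies but not one]\label{th:two}
For each rational $\eps>0$, the class $\mathcal{S}_\eps$ is natural and defines randomness, and its team size is $2$.
\end{thm}
\noindent
One may object that a strategy of $\mathcal{S}_\eps$ only needs to miss some eventually constant reals.
So perhaps the conjecture holds once we set aside the reals that a computable martingale can handle.
The next result shows that it does not, and also that every finite team size occurs.
Recall that a real is \emph{computably random} if no computable martingale succeeds on it.

\begin{thm}[All finite team sizes]\label{th:finite}
For each $k\geq 2$ and each rational $\eps>0$, the class $\mathcal{P}_{k,\eps}$ is natural and defines
randomness, and its team size is $k$. Moreover, given any $k-1$ of its strategies, there is a real on which all of
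them are bounded and which is computably random but not random.
\end{thm}
\noindent
In particular, the phenomenon discovered by Muchnik disappears under an arbitrarily small tolerance.
Another way to weaken \eqref{eq:conj} is to ask only for finitely many members. This also fails.

\begin{thm}[Infinite team size]\label{th:infinite}
For each rational $\eps>0$, the class $\mathcal{B}_\eps$ is natural and defines randomness, but no finite set of its
strategies defines randomness.
\end{thm}
\noindent
We prove these three theorems in Sections \ref{se:dollar} and \ref{se:classes}.
The strategies that we construct for them are martingales, and so are all the terms of their approximations.

The evidence for \eqref{eq:conj} in \cite{BL} comes from finite games, where the gambler has to multiply his
capital by a fixed factor. In order to succeed he has to repeat such a gain indefinitely, and this is
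what \eqref{eq:blind} prevents along certain reals, because it links rounds which are arbitrarily far apart.
Our last theorem shows that, for restrictions of this general form, the unbounded range is essential.
Let $T_r$ be the set of nonempty strings of length at most $r$.

\begin{defi}[Rules of bounded range]\label{de:rule}
A rule of range $r\geq 1$ and period $l\geq 1$ is a sequence $F=(F_0,\dots,F_{l-1})$ of functions from
$[0,\infty)^{T_r}$ to $[0,\infty)$ such that each $F_i$
\begin{enumerate}
\item[(i)] is nondecreasing in each argument, and $F_i(av)=aF_i(v)$ for $a\geq 0$;
\item[(ii)] satisfies $(v_0+v_1)/2\leq F_i(v)\leq\max_\tau v_\tau$;
\item[(iii)] maps rational tuples computably to rationals.
\end{enumerate}
For $M:2^{<\omega}\to[0,\infty)$ let $F_\sigma(M)=F_{|\sigma|\bmod l}\big((M(\sigma\tau))_{\tau\in T_r}\big)$.
We say that $M$ obeys $F$ if $M(\sigma)\geq F_\sigma(M)$ for all $\sigma$.
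\end{defi}
\noindent
By (ii), any function which obeys a rule is a supermartingale, and the constants obey every rule.
We do not assume that rules are linear or convex.

\begin{thm}[The conjecture for bounded range]\label{th:rules}
Let $\mathcal{R}$ be any set of rules, and consider the left-c.e.\ supermartingales which obey at least one rule
in $\mathcal{R}$. If they define randomness, then one of them defines randomness on its own.
\end{thm}
\noindent
We prove this in Section \ref{se:rules}. Since $0$-blindness to each family in Table \ref{ta:classes} is a rule of
range 1, we obtain a sharp transition at tolerance zero.

\begin{coro}[The role of the tolerance]\label{coro:zero}
For rational $\eps\geq 0$, each of the classes $\mathcal{S}_\eps$, $\mathcal{P}_{k,\eps}$ and $\mathcal{B}_\eps$ defines
randomness if and only if $\eps>0$.
\end{coro}

Several ingredients are due to others. The case $\eps=0$ for $\mathcal{S}_\eps$ and $\mathcal{P}_{k,\eps}$
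is essentially contained in \cite{Muchnik, BL}. Lemma \ref{le:query} is a form of the variance argument of \cite{BL},
for which we give a direct proof. Turning a test into a martingale by adding up conditional measures
goes back to Schnorr \cite{Schnorr}, and tests for families of measures go back to Levin \cite{Levin}.
In sequential statistics, Ramdas, Ruf, Larsson and Koolen \cite{RRLK} showed that exact supermartingales for a
family of measures can be powerless where other tests are not. This is a relative of the gap between
$\eps=0$ and $\eps>0$. The standard facts about randomness that we use can be found in \cite{DH}.

Some questions remain. Theorem \ref{th:rules} does not cover restrictions which relate different stages
of an approximation. Does \eqref{eq:conj} hold for all natural classes that are defined by conditions of bounded range?
Also, the reals that we use for Theorem \ref{th:infinite} violate the law of large numbers. Is there a natural class
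of infinite team size for which they can be chosen computably random?

\section{Winning one dollar at a time}\label{se:dollar}
In this section we study what a blind strategy can do. Section \ref{subse:cannot} gives the obvious limitation.
In Section \ref{subse:can} we show that, when $\eps>0$, a blind strategy can succeed on any set which is
effectively null for all the casinos involved.

\subsection{Where a blind strategy fails}\label{subse:cannot}

\begin{lem}\label{le:bounded}
If $M$ is $\eps$-blind to $q$, then $M$ is bounded on $q_\lambda$-almost every real.
\end{lem}
\begin{proof}
Given $a>0$, apply \eqref{eq:blind} with $\rho=\lambda$ to the finite sets of minimal strings $\tau$ with $M(\tau)>a$.
This shows that the reals on which $M$ exceeds $a$ have $q_\lambda$-measure at most $(1+\eps)M(\lambda)/a$.
\end{proof}

\subsection{Where a blind strategy can succeed}\label{subse:can}
Let $\Q$ be a family of casinos. We say that a set $Z$ of reals is \emph{$\Q$-negligible} if there are uniformly
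$\Sigma^0_1$ sets $U_{\rho,n}\subseteq[\rho]$ such that
\begin{equation}\label{eq:negl}
Z\cap[\rho]\subseteq U_{\rho,n}
\quad\textrm{and}\quad
q_\rho(U_{\rho,n})\leq 2^{-n}
\quad\textrm{for all $\rho$, $n$ and all $q\in\Q$.}
\end{equation}

\begin{lem}\label{le:dollar}
Suppose that $\Q$ contains the fair casino, $Z$ is $\Q$-negligible and $\eps>0$. There is a computable
nondecreasing sequence $(M[t])$ of rational-valued martingales, each $\eps$-blind to $\Q$, whose limit is
finite and succeeds on every real in $Z$.
\end{lem}

The strategy tries to win its first dollar by betting on a small open set which covers $Z$.
Whenever it sees a string that confirms this bet, it counts the dollar as won and starts a new test above that string.
It is important that each new test is small \emph{relative to the string where it starts}.
Because of this, at any position only the next dollar can be close to being won, and all later dollars are unlikely in
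every casino of $\Q$.

\subsection*{Construction}
Take sets $U_{\rho,n}$ as in \eqref{eq:negl}. For $n\geq 1$ choose uniformly c.e.\ prefix-free sets $B_{\rho,n}$ with
$[B_{\rho,n}]=U_{\rho,n}$. Since $\mu_\rho(U_{\rho,n})<1$, they consist of proper extensions of $\rho$.
Let $B_{\rho,n}[t]$ be the finite part enumerated by stage $t$, which we take to be empty if $n>t$. Define
\begin{equation}\label{eq:nested}
A_0[t]=\{\lambda\},\qquad A_{n+1}[t]=\bigcup_{\sigma\in A_n[t]}B_{\sigma,n+1}[t].
\end{equation}
Each $A_n[t]$ is finite, prefix-free and nondecreasing in $t$, and it is empty for $n>t$.
Each string in $A_{n+1}[t]$ properly extends a unique string in $A_n[t]$.
Fix an integer $c\geq 4/\eps$, the reserve, and let
\[
M[t](\tau)=c+\sum_{n\geq 1}\mu_\tau\big([A_n[t]]\big).
\]

\subsection*{Verification}
Clearly $(M[t])$ is a computable nondecreasing sequence of rational-valued martingales.
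Let $\beta_t(\tau)$ be the largest $n$ such that $\tau$ has a prefix in $A_n[t]$. This is the number of dollars that have been won
at $\tau$. We claim that
\begin{equation}\label{eq:count}
\beta_t(\tau)\leq\sum_{n\geq 1}q_\tau\big([A_n[t]]\big)\leq\beta_t(\tau)+2
\qquad\textrm{for all $\tau$, $t$ and all $q\in\Q$.}
\end{equation}
Indeed, the terms with $n\leq\beta_t(\tau)$ are equal to 1, and the next term is at most 1.
If $n\geq\beta_t(\tau)+2$, then every string of $A_{n-1}[t]$ which is comparable with $\tau$ properly extends $\tau$. Hence
\[
q_\tau\big([A_n[t]]\big)=\sum_{\sigma\in A_{n-1}[t],\ \sigma\succ\tau}q_\tau([\sigma])\cdot q_\sigma\big([B_{\sigma,n}[t]]\big)\leq 2^{-n}.
\]
These terms add up to less than 1, which proves \eqref{eq:count}. For the fair casino it gives
\begin{equation}\label{eq:capital}
c+\beta_t(\tau)\leq M[t](\tau)\leq c+\beta_t(\tau)+2.
\end{equation}
In particular $M[t](\lambda)\leq c+2$, so the limit $M$ is a finite left-c.e.\ martingale.

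Next we check blindness. Let $q\in\Q$ and let $S$ be a finite prefix-free set of extensions of $\rho$.
For each $n\geq 1$, the sets $[\tau]$ with $\tau\in S$ and $\beta_t(\tau)\geq n$ are disjoint subsets of $[A_n[t]]$.
Summing over $n$ and using \eqref{eq:count}, we get
\[
\sum_{\tau\in S}q_\rho([\tau])\,\beta_t(\tau)\leq\sum_{n\geq 1}q_\rho\big([A_n[t]]\big)\leq\beta_t(\rho)+2.
\]
So by \eqref{eq:capital},
\[
\sum_{\tau\in S}q_\rho([\tau])\,M[t](\tau)\leq c+\beta_t(\rho)+4\leq M[t](\rho)+4\leq(1+\eps)\,M[t](\rho),
\]
where the last inequality holds because $M[t](\rho)\geq c\geq 4/\eps$.

Finally let $X\in Z$. By \eqref{eq:negl} and induction on $n$, for each $n$ the real $X$ has a prefix in $\bigcup_t A_n[t]$.
By \eqref{eq:capital}, $M$ is at least $c+n$ on this prefix. So $M$ succeeds on $X$, and Lemma \ref{le:dollar} is proved.

\section{Natural classes which need many strategies}\label{se:classes}
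We prove Theorems \ref{th:two}, \ref{th:finite} and \ref{th:infinite} together.
Fix a rational $\eps>0$. Let $\M$ be one of the classes in Table \ref{ta:classes}, with index set $J$ and families $\Q_j$.
We show that $\M$ is natural, that $|J|$ strategies define randomness, and that fewer do not.

\subsection{The classes are natural}
Conditions (i) and (ii) of Definition \ref{de:natural} are immediate from \eqref{eq:class}.
For (iv), a failure of $\eps$-blindness to $\Q_j$ is witnessed by a term, a string $\rho$, a finite set $S$ and
finitely many values of a casino in $\Q_j$. So it amounts to one of a computable list of strict linear inequalities with rational coefficients.
A sequence lies outside $\M$ exactly when it is not an approximation, or it has such witnesses for two different indices.
This is a $\Sigma^0_1$ condition.

For (iii), fix $\rho$ and let $q^\rho(\sigma)=q(\rho\sigma)$. The map $q\mapsto q^\rho$ sends $\Q_j$ onto $\Q_{j'}$, where
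$j'=(j-|\rho|)\bmod k$ for $\mathcal{P}_{k,\eps}$ and $j'=j$ for the other two classes.
In each case $j\mapsto j'$ is a permutation of $J$.
If $M$ is $\eps$-blind to $q$, then $M^\rho$ is $\eps$-blind to $q^\rho$. So $M\mapsto M^\rho$ maps $\M$ into $\M$.

To see that it is onto, given a supermartingale $M$ let $N(\rho\sigma)=M(\sigma)$, and let $N(\tau)=M(\lambda)$ for all $\tau$
that do not extend $\rho$. Then $N$ is a supermartingale, $N^\rho=M$, and the map $M\mapsto N$ preserves the pointwise order.
It suffices to show that $N$ is $\eps$-blind to $q$ whenever $M$ is $\eps$-blind to $q^\rho$.
Consider the inequality \eqref{eq:blind} for $N$, at a starting string $\nu$ and a set $S$.
If $\nu$ extends $\rho$, it holds by assumption. If $\nu$ does not extend $\rho$ and neither does any string in $S$,
it holds because all the values involved are equal to $M(\lambda)$.
In the remaining case $\nu\prec\rho$ and some string in $S$ extends $\rho$.
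The strings in $S$ which extend $\rho$ contribute at most $q_\nu([\rho])(1+\eps)M(\lambda)$.
The others are incomparable with $\rho$, so they contribute at most $(1-q_\nu([\rho]))M(\lambda)$.
Since $N(\nu)=M(\lambda)$, the inequality follows.

\subsection{A team which defines randomness}
For each $j\in J$ we define a set $R_j$, of the reals that could plausibly come from a casino in $\Q_j$.
\begin{itemize}
\item For $\mathcal{S}_\eps$, it consists of the reals which end in $j^\omega$.
\item For $\mathcal{P}_{k,\eps}$, let $X_j$ be the sequence of bits of $X$ at the positions congruent to $j$ modulo $k$,
and let $X_{-j}$ be the sequence of the remaining bits. We put $X$ in $R_j$ if $X_{-j}$ is random relative to $X_j$.
\item For $\mathcal{B}_\eps$, it consists of the reals which are \ml random for the Bernoulli measure with parameter $p_j$.
\end{itemize}

\begin{lem}\label{le:atmostone}
A non-random real belongs to at most one of the sets $R_j$.
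\end{lem}
\begin{proof}
For $\mathcal{S}_\eps$ this is clear. For $\mathcal{B}_\eps$ it holds because a real in $R_j$ has limiting frequency of 1s equal to $p_j$.
For $\mathcal{P}_{k,\eps}$ we use van Lambalgen's theorem \cite{vL}: if $Y$ is random and $Y'$ is random relative to $Y$, then
$Y\oplus Y'$ is random. Suppose that $X\in R_i\cap R_j$ with $i\neq j$.
Then $X_{-i}$ is random, and $X_j$ consists of its bits on an infinite computable set of positions. So $X_j$ is random.
As $X\in R_j$, the real $X_j\oplus X_{-j}$ is random, and $X$ is a computable permutation of it. So $X$ is random.
\end{proof}

For $i\in J$ let $Z_i$ be the set of non-random reals which are not in $R_j$ for any $j\neq i$.
By Lemma \ref{le:atmostone}, every non-random real is in some $Z_i$.

\begin{lem}\label{le:negl}
For each $i\in J$, the set $Z_i$ is negligible for the family which consists of the fair casino and the casinos in
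$\bigcup_{j\neq i}\Q_j$.
\end{lem}
\begin{proof}
We use the fact that randomness, relative randomness and Bernoulli randomness are unaffected by deleting finitely many
initial bits of the real or of the oracle.
Let $V_{\rho,n}$ be the set of reals $\rho Y$ such that $Y$ is in the $n$th member of a universal \ml test.
These sets witness that the set of non-random reals is negligible for the fair casino.

The complement of $R_j$ is $\Q_j$-negligible, via sets $U^j_{\rho,n}$ which are $\Sigma^0_1$ uniformly in $j,\rho,n$.
For $\mathcal{S}_\eps$ let $U^j_{\rho,n}=[\rho]\setminus\{\rho j^\omega\}$.
For $\mathcal{B}_\eps$ define it like $V_{\rho,n}$, using a universal test for the Bernoulli measure with parameter $p_j$.
For $\mathcal{P}_{k,\eps}$, split the bits of $X\in[\rho]$ that come after $\rho$ into the sequence $Y$ of those at positions
congruent to $j$ modulo $k$, and the sequence $Y'$ of the others. Put $X$ in $U^j_{\rho,n}$ if $Y'$ is in the $n$th member of a universal
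oracle \ml test, with oracle $Y$. If $q\in\Q_j$, then under $q_\rho$ the sequence $Y$ is fixed and $Y'$ is uniformly distributed.
So $q_\rho(U^j_{\rho,n})\leq 2^{-n}$, as required.

If $J$ is finite, the sets $V_{\rho,n}\cap\bigcap_{j\neq i}U^j_{\rho,n}$ prove the lemma.
For $\mathcal{B}_\eps$ this intersection need not be open, so we use the fact that a coin with a very small bias looks fair on short strings.
Let $C_{\rho,n}$ be uniformly c.e.\ prefix-free sets of extensions of $\rho$ with $[C_{\rho,n}]=V_{\rho,n+2}$, and let
\[
U_{\rho,n}=\bigcup_{\sigma\in C_{\rho,n}}\Big([\sigma]\cap\bigcap_{j\leq|\sigma|,\ j\neq i}U^j_{\rho,n+1}\Big).
\]
These sets are uniformly $\Sigma^0_1$. Also $Z_i\cap[\rho]\subseteq U_{\rho,n}$ and $\mu_\rho(U_{\rho,n})\leq 2^{-n-2}$.
Let $q$ be the constant casino $p_j$, where $j\neq i$.
The part of $U_{\rho,n}$ which comes from strings $\sigma$ with $|\sigma|\geq j$ is contained in $U^j_{\rho,n+1}$, so its $q_\rho$-measure is at most $2^{-n-1}$.
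If $|\sigma|<j$ then
\[
q_\rho([\sigma])\leq(1+2^{-j-1})^{j}\,\mu_\rho([\sigma])\leq 2\mu_\rho([\sigma]).
\]
So the remaining part has $q_\rho$-measure at most $2\cdot 2^{-n-2}$. Hence $q_\rho(U_{\rho,n})\leq 2^{-n}$.
\end{proof}

By Lemmas \ref{le:dollar} and \ref{le:negl}, for each $i\in J$ there is a left-c.e.\ martingale $M_i$ which succeeds on every real in $Z_i$,
and which has a computable approximation whose terms are $\eps$-blind to $\Q_j$ for all $j\neq i$.
By \eqref{eq:class} each $M_i$ is a strategy of $\M$. Since the sets $Z_i$ cover the non-random reals, the strategies
$M_i$, $i\in J$, define randomness.

\subsection{Smaller teams do not define randomness}
Let $M=\lim_t M[t]$ be a strategy of $\M$. There is at most one $j$ such that some $M[t]$ is not $\eps$-blind to $\Q_j$,
because two such indices would show up in a finite initial segment of the sequence.
Since \eqref{eq:blind} passes to limits, $M$ is $\eps$-blind to all but at most one of the families $\Q_j$.

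Now take finitely many strategies of $\M$, fewer than $|J|$ in number. There is $j\in J$ such that all of them are $\eps$-blind to $\Q_j$.
By Lemma \ref{le:bounded},
\begin{equation}\label{eq:allbounded}
\textrm{for each $q\in\Q_j$, all of these strategies are bounded on $q_\lambda$-almost every real.}
\end{equation}
For $\mathcal{S}_\eps$ this means that they are bounded on $j^\omega$.
For $\mathcal{B}_\eps$ it gives a real with limiting frequency $p_j\neq 1/2$ on which they are bounded.
These reals are not random, so Theorems \ref{th:two} and \ref{th:infinite} are proved.

For $\mathcal{P}_{k,\eps}$, fix a real $Y$ which is computably random but not random. Such reals exist, for instance in every high degree \cite{NST}.
Let $q\in\Q_j$ be the casino which writes $Y$ on the positions congruent to $j$ modulo $k$.
For $q_\lambda$-almost every $X$ we have $X_j=Y$, so $X$ is not random.
It remains to show that $q_\lambda$-almost every $X$ is computably random.
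We use an averaging argument, of the kind that Buss and Minnes \cite{BM} applied to probabilistic strategies.

Let $D$ be a computable martingale. By the savings trick there is a computable martingale $D'$ which tends to infinity on
every real on which $D$ succeeds. For each string $\eta$ let $E(\eta)$ be the average of $D'(\sigma)$ over the strings
$\sigma$ of length $k|\eta|$ whose bits at the positions congruent to $j$ spell $\eta$.
Then $E$ is a computable martingale, so it is bounded on $Y$. By Fatou's lemma,
\[
\int\liminf_n D'(X\restr kn)\,dq_\lambda(X)\leq\liminf_n E(Y\restr n)<\infty.
\]
So the reals on which $D$ succeeds form a $q_\lambda$-null set. There are only countably many computable martingales.
Together with \eqref{eq:allbounded}, this completes the proof of Theorem \ref{th:finite}.

\section{Rules of bounded range}\label{se:rules}
In this section we prove Theorem \ref{th:rules}. We divide the rules into two kinds, according to what it costs to cover a small set.
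In Section \ref{subse:lax} we show that a rule of the first kind is obeyed by a strategy which defines randomness on its own.
In Sections \ref{subse:query} and \ref{subse:real} we construct a non-random real which defeats all the strategies that obey rules of the second kind.

\subsection{The price of a set}
Fix a rule $F$. Given $f:2^{<\omega}\to\mathbb{Q}^{\geq 0}$ with finite support, let $f^*(\sigma)=0$ if $\sigma$ is longer than all the strings in the support.
For the other strings define, by downward recursion on the length,
\[
f^*(\sigma)=\max\{f(\sigma),\,F_\sigma(f^*)\}.
\]
Then $f^*$ is the least function which dominates $f$ and obeys $F$. It is computable from $f$, and the map $f\mapsto f^*$ is monotone and commutes with scaling.
The value $f^*(\sigma)$ depends only on $|\sigma|$ and $f^\sigma$.

Note also that a finite limit of a nondecreasing sequence of functions which obey $F$ obeys $F$.
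Indeed, if finite tuples $v[t]$ increase to $v$ and $a<1$, then $v[t]\geq av$ for large $t$, so $F_i(v[t])\geq aF_i(v)$.

The \emph{price} of a set $A\subseteq 2^n$ is $\pi(A)=(1_A)^*(\lambda)$, where $1_A$ is the characteristic function of $A$.
We say that $F$ is \emph{lax} if there is a rational $\delta\in(0,1)$ such that
\begin{equation}\label{eq:lax}
\pi(A)\leq 1-\delta\quad\textrm{for all $n$ and all $A\subseteq 2^n$ with $\mu_\lambda([A])\leq\delta$.}
\end{equation}
Otherwise we say that $F$ is \emph{strict}.

\subsection{A lax rule allows a universal strategy}\label{subse:lax}

\begin{lem}\label{le:lax}
If $F$ is lax, then some left-c.e.\ supermartingale obeys $F$ and succeeds on every non-random real.
\end{lem}

The plan is to use nested tests as in Section \ref{se:dollar}, and to gain a factor $1/(1-\delta)$ on each of them.
We make each test so small that it has little effect on the first $r$ rounds after it starts, where $r$ is the range of $F$.
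Then the rule cannot see two consecutive gains at once.

\begin{proof}
Let $\delta$ be as in \eqref{eq:lax}. First we observe that \eqref{eq:lax} holds above every string:
\begin{equation}\label{eq:laxcone}
\textrm{if $A\subseteq 2^n$, $|\nu|\leq n$ and $\mu_\nu([A])\leq\delta$, then $(1_A)^*(\nu)\leq 1-\delta$.}
\end{equation}
To see this, let $A'=\{\nu'\tau\ |\ |\nu'|=|\nu|,\ \nu\tau\in A\}$. This set has measure at most $\delta$, and $(1_{A'})^*(\nu')=(1_A)^*(\nu)$ for all $\nu'$ of length $|\nu|$.
Since $(1_{A'})^*$ is a supermartingale, $(1_A)^*(\nu)\leq\pi(A')\leq 1-\delta$.

Choose uniformly c.e.\ prefix-free sets $B_\sigma$ of extensions of $\sigma$ such that $[B_\sigma]$ contains all the non-random reals in $[\sigma]$ and
$\mu_\sigma([B_\sigma])\leq\delta 2^{-r}$. The strings in $B_\sigma$ have length greater than $|\sigma|+r$.
Define $A_n[t]$ as in \eqref{eq:nested}, with $B_\sigma$ in place of each $B_{\sigma,n}$.
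Let $\theta=1/(1-\delta)$, and let $f_t$ be $\theta^n$ on $A_n[t]$ for each $n$, and 0 elsewhere. We claim that
\begin{equation}\label{eq:window}
f_t^*(\sigma\tau)\leq\theta^n\quad\textrm{whenever $\sigma\in A_n[t]$ and $|\tau|\leq r$.}
\end{equation}
Fix $t$ and use downward induction on $n$. The claim is vacuous for $n>t$.
Given $\sigma\in A_n[t]$, let $B$ be the set of extensions of $\sigma$ in $A_{n+1}[t]$.
Take $L$ which exceeds by at least $r$ the lengths of $\sigma$ and of all the strings in $B$.
Let $C$ be the set of strings of length $L$ with a prefix in $B$, and let $g=\theta^{n+1}(1_C)^*$.

If $\beta\in B$ and $|\tau|\leq r$, then all the extensions of $\beta\tau$ of length $L$ are in $C$.
So $g(\beta\tau)\geq\theta^{n+1}\geq f_t^*(\beta\tau)$, by the supermartingale inequality and the induction hypothesis.

Now consider the strings $\nu\succ\sigma$ which have no prefix in $B$. We show that $f_t^*(\nu)\leq g(\nu)$ for all of them, by downward induction on $|\nu|$.
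For long $\nu$ the left-hand side is 0. In general $f_t(\nu)=0$, and each string in $\nu T_r$ is either a longer string of the same kind, or of the form $\beta\tau$ as above.
So $f_t^*(\nu)=F_\nu(f_t^*)\leq F_\nu(g)\leq g(\nu)$.

If $\nu\in\sigma T_r$, then $\nu$ has no prefix in $B$ and $\mu_\nu([C])\leq\delta$.
Hence $f_t^*(\nu)\leq g(\nu)\leq\theta^{n+1}(1-\delta)=\theta^n$ by \eqref{eq:laxcone}.
Finally $f_t^*(\sigma)=\max\{\theta^n,F_\sigma(f_t^*)\}=\theta^n$ by Definition \ref{de:rule}(ii). This proves \eqref{eq:window}.

In particular $f_t^*(\lambda)\leq 1$ for all $t$. So $\lim_t f_t^*$ is a finite left-c.e.\ supermartingale which obeys $F$.
For each $n$, every non-random real has a prefix in $\bigcup_t A_n[t]$, and there the limit is at least $\theta^n$.
\end{proof}

\subsection{Playing against finitely many strict rules}\label{subse:query}
A strict rule has small sets of price close to 1. This defeats one strategy, but a team can try to escape by covering each
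such set with a member for whom it is cheap. The remedy, due to Barmpalias and Liu \cite{BL}, is that the team must then divide its capital
unevenly, and this creates variance. As with integer-valued betting, each such escape costs a fixed minimum amount, which is drawn from a bounded budget.

By a \emph{label} we mean a vector of $k$ non-negative rationals with sum 1.

\begin{lem}\label{le:query}
Given strict rules $F^1,\dots,F^k$, a rational $\eta\in(0,1)$ and $d\geq 1$, we can compute $n\geq 1$ and a procedure which asks, one at a time,
for labels of strings of length $n$. Whatever labels are supplied, the procedure halts and:
\begin{enumerate}
\item[(a)] it asks about at most $2^{n-d}$ strings;
\item[(b)] if $V_j$ obeys $F^j$ for each $j\leq k$, and $(V_1(\tau),\dots,V_k(\tau))$ dominates the label of $\tau$ for every $\tau$ that was asked about, then
$\sum_j V_j(\lambda)\geq 1-\eta$.
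\end{enumerate}
\end{lem}

\subsubsection{The parameters}
Choose an integer $\Lambda\geq 1$ with $(2+9\Lambda)2^{-\Lambda}\leq 2^{-d}$, and let $\delta=\eta/(2+9\Lambda)$.
By strictness, for each $j$ we can search for a set of strings of equal length which has measure at most $1/(2k)$ and price greater than $1-\delta$ for $F^j$.
Let $m\geq 1$ be a common multiple of the periods which is at least as large as these lengths.
Let $A$ be the set of strings of length $m$ with a prefix in one of the $k$ sets. Then $0<|A|\leq 2^{m-1}$.
By the definition of the price and the supermartingale inequality,
\begin{equation}\label{eq:gadget}
V(\sigma)\geq(1-\delta)\min_{\tau\in A}V(\sigma\tau)
\qquad\textrm{if $V$ obeys some $F^j$ and $m$ divides $|\sigma|$.}
\end{equation}
Let $Q$ be the reciprocal of an integer, with $Q\leq\delta^3/(2^{m+1}k^2)$. In particular $Q\leq 1/2$.
Let $H=\Lambda/Q$ and $n=Hm$. For $h\leq H$ put
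\[
\gamma_h=2\delta+9\delta Qh,\qquad\kappa_h=\delta(1+Q)^h.
\]
So $\gamma_h\leq\gamma_H=\eta$ and $\kappa_H\geq\delta 2^\Lambda$.
For vectors $u\geq 0$ with $\sum_j u_j\leq 1$ let
\[
\Psi(u)=\sum_j u_j-\delta\sum_j u_j^2.
\]
We have $\Psi(u)\leq\sum_j u_j\leq 1$ and $|\Psi(u)-\Psi(u')|\leq\sum_j|u_j-u'_j|$.
We say that a set of vectors is \emph{level} if any two of them differ by at most $\delta/k$ in each coordinate.

\subsubsection{Construction}
By recursion on $h\leq H$ we define a procedure $P_h$, which is applied to strings $\sigma$ of length $n-hm$.
It returns a vector $u\geq 0$ with sum at most 1. The procedure of the lemma is $P_H$ applied to $\lambda$.

The procedure $P_0$ asks for the label of $\sigma$ and returns it.
The procedure $P_{h+1}$ first applies $P_h$ to $\sigma\tau$ for each $\tau\in A$.
We write $u^\tau$ for the vector returned at $\sigma\tau$, and we let $x_\tau=\Psi(u^\tau)-1+\gamma_h$ and $x=\max_{\tau\in A}x_\tau$.

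\emph{Case 1}: the vectors $u^\tau$, $\tau\in A$, are level and $x\geq 8\delta$. Let $b$ be their coordinatewise minimum, and return $u=(1-\delta)b$.

\emph{Case 2}: otherwise. Apply $P_h$ to $\sigma\tau$ for the remaining $\tau\in 2^m$, and return the average $u$ of all the $2^m$ vectors $u^\tau$.

\subsubsection{Verification}
Suppose that $V_1,\dots,V_k$ are as in (b). By induction on $h$, the vector returned at $\sigma$ is dominated by $(V_1(\sigma),\dots,V_k(\sigma))$.
This follows from \eqref{eq:gadget} in Case 1, and from the supermartingale inequality in Case 2.

Let $w$ be the fraction of the extensions of $\sigma$ of length $n$ that $P_h$ asks about. We show by induction on $h$ that
\begin{equation}\label{eq:invariant}
\kappa_h\, w\leq\Psi(u)-1+\gamma_h.
\end{equation}
For $h=0$ we have $w=1$ and $\Psi(u)\geq 1-\delta$, so this holds.
For the induction step let $w_\tau$ be the corresponding fraction at $\sigma\tau$, so that $\kappa_h w_\tau\leq x_\tau\leq 1$.

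In Case 1, the choice of $\tau\in A$ with $x_\tau=x$ gives $\Psi(u)\geq\Psi(b)-\delta\geq\Psi(u^\tau)-2\delta$. Since $|A|\leq 2^{m-1}$ and $x\geq 8\delta$,
\[
\kappa_{h+1}\,w\leq\frac{(1+Q)\,x}{2}\leq\frac{3x}{4}\leq x-2\delta\leq\Psi(u)-1+\gamma_h,
\]
which implies \eqref{eq:invariant} for $h+1$.

In Case 2, let $\bar x$ be the average of $x_\tau$ over $\tau\in 2^m$, and let $v$ be the average of $\sum_j(u^\tau_j-u_j)^2$. Then
\[
\kappa_{h+1}\,w\leq\bar x+Q\bar x
\qquad\textrm{and}\qquad
\Psi(u)-1+\gamma_{h+1}=\bar x+\delta v+9\delta Q.
\]
So it suffices to show that $Q\bar x\leq\delta v+9\delta Q$.
If the $2^m$ vectors are not level, then $v\geq 2^{-m-1}(\delta/k)^2$, so $\delta v\geq Q\geq Q\bar x$.
If they are level, then Case 1 failed because $x<8\delta$. Hence $x_\tau<9\delta$ for all $\tau\in 2^m$, and $Q\bar x\leq 9\delta Q$.
This concludes the induction.

For $h=H$, inequality \eqref{eq:invariant} gives $w\leq\gamma_H/\kappa_H\leq(2+9\Lambda)2^{-\Lambda}\leq 2^{-d}$, which is (a).
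It also gives $\sum_j u_j\geq\Psi(u)\geq 1-\eta$, and (b) follows. This proves Lemma \ref{le:query}.

\subsection{A non-random real which defeats all strict rules}\label{subse:real}

\begin{lem}\label{le:strict}
There is a non-random real on which no left-c.e.\ supermartingale that obeys a strict rule succeeds.
\end{lem}

Let $N_1,N_2,\dots$ be a list of these supermartingales, which need not be effective.
Fix a strict rule $F^k$, of range $r_k$, that $N_k$ obeys.
We will control $N_k$ only at a sparse set of lengths, so we first replace it by a strategy which remembers its large values.
Given a positive rational $a_k$, to be chosen during the construction, let
\[
V_k(\sigma)=\begin{cases}
1&\textrm{if $a_kN_k(\sigma')>2^{r_k}$ for some $\sigma'\preceq\sigma$,}\\
\min\{1,\,a_kN_k(\sigma)\}&\textrm{otherwise.}
\end{cases}
\]
This function is left-c.e., and we claim that it obeys $F^k$. If $V_k(\sigma)=1$, the required inequality holds because $V_k\leq 1$.
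Otherwise $V_k(\sigma)=a_kN_k(\sigma)<1$ and the first clause does not apply to $\sigma$.
Then $a_kN_k<2^{r_k}$ on $\sigma T_{r_k}$, so the first clause does not apply there either.
Hence $V_k\leq a_kN_k$ on $\sigma T_{r_k}$, and $F^k_\sigma(V_k)\leq a_kN_k(\sigma)=V_k(\sigma)$.

Let $W_k=V_1+\dots+V_k$, and let $K$ denote prefix-free complexity. We define strings $\sigma_0\prec\sigma_1\prec\cdots$ which meet the requirements
\begin{description}
\item[$\mathcal{N}_k$] $W_k(\sigma_k)<1/2$ and $K(\sigma_k)\leq|\sigma_k|-k$
\end{description}
for all $k\geq 1$.

\subsection*{Construction}
Let $\sigma_0=\lambda$ and $W_0=0$. At step $k\geq 1$ we have $W_{k-1}(\sigma_{k-1})<1/2$.
Choose $a_k$ so small that $W_k(\sigma_{k-1})<1/2$.
Since $W_k$ is a supermartingale, there is $\sigma\succeq\sigma_{k-1}$ with $W_k(\sigma)<1/2$ whose length is a multiple of the periods of $F^1,\dots,F^k$.
Choose rationals $c<1/2$ and $\eta\in(0,1)$ with $W_k(\sigma)<(1-\eta)c$.
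Fix computable nondecreasing approximations $V_j[t]$ to $V_j$ by non-negative rationals, and let $W_k[t]=\sum_{j\leq k}V_j[t]$.

For each $d\geq 1$ run the procedure of Lemma \ref{le:query}, with length $n=n_d$.
When it asks about $\tau$, wait for a stage $t$ with $W_k[t](\sigma\tau)>c$, and supply the label with entries $V_j[t](\sigma\tau)/W_k[t](\sigma\tau)$.
We show below that the run waits forever at some string $\tau_d$, and that $K(\sigma\tau_d)\leq|\sigma\tau_d|-k$ for large $d$.
Let $\sigma_k=\sigma\tau_d$ for such a $d$.

\subsection*{Verification}
By the choice of $|\sigma|$, the function $V_j^\sigma/c$ obeys $F^j$ for each $j\leq k$, and these functions dominate all the labels that we supply.
If every question were answered, Lemma \ref{le:query}(b) would give $W_k(\sigma)\geq(1-\eta)c$, contrary to the choice of $c$ and $\eta$.
So $\tau_d$ exists, and $W_k(\sigma\tau_d)\leq c<1/2$.

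The run could be completed by supplying arbitrary labels from $\tau_d$ on.
So by Lemma \ref{le:query}(a) it asks at most $2^{n_d-d}$ questions.
The run is computable from $d$ and finitely many parameters which do not depend on $d$.
Therefore $\sigma\tau_d$ is determined by these parameters, the number $d$, and an index of length $n_d-d$. Hence
\[
K(\sigma\tau_d)\leq|\sigma\tau_d|-d+2\log_2 d+O(1),
\]
where the constant does not depend on $d$. So $\mathcal{N}_k$ is met when $d$ is large.

Let $X=\bigcup_k\sigma_k$. Since $|\sigma_k|-K(\sigma_k)$ is unbounded, $X$ is not random.
If $N_j$ succeeded on $X$, then $V_j$ would be equal to 1 on all sufficiently long prefixes of $X$.
But $V_j(\sigma_k)\leq W_k(\sigma_k)<1/2$ for all $k\geq j$. This proves Lemma \ref{le:strict}.

\subsection{Proofs of Theorem \ref{th:rules} and Corollary \ref{coro:zero}}
Suppose that the left-c.e.\ supermartingales which obey rules in $\mathcal{R}$ define randomness.
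By Lemma \ref{le:strict}, some rule in $\mathcal{R}$ is lax.
By Lemma \ref{le:lax}, some left-c.e.\ supermartingale obeys this rule and succeeds on every non-random real. This proves Theorem \ref{th:rules}.

For the corollary, the case $\eps>0$ is given by Theorems \ref{th:two}, \ref{th:finite} and \ref{th:infinite}.
A supermartingale $M$ is $0$-blind to $q$ if and only if
\[
M(\sigma)\geq(1-q(\sigma))\,M(\sigma 0)+q(\sigma)\,M(\sigma 1)\quad\textrm{for all $\sigma$.}
\]
So for each family $\Q_j$ in Table \ref{ta:classes}, being a supermartingale which is $0$-blind to $\Q_j$ is the same as obeying a certain rule of range 1 and period 1 or $k$.
When $\eps=0$, every strategy of the class obeys one of these rules.
By Lemma \ref{le:bounded}, a supermartingale which obeys one of them is bounded on some non-random real, since each $\Q_j$ contains a casino which almost surely produces a non-random real.
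By Theorem \ref{th:rules}, the class does not define randomness.

\end{document}
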